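\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{L}}
\newcommand{\cotn}{\mathbin{\square}_H}
\newcommand{\C}{\mathcal C}
\newcommand{\IC}{\widehat{\mathcal C}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ld}[1]{{}^{\vee}\!#1}
\newcommand{\dd}{^{\vee\vee}}
\newcommand{\tmu}{\tilde\mu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Crossed products with comodule algebras]{Crossed products of twisted
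Calabi--Yau algebras with comodule algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq P$ be a faithfully flat $H$-Galois extension, for instance a
crossed product $A\#_\sigma H$, and let $K$ be an $H$-comodule algebra. When
$A$ and $K$ are twisted Calabi--Yau (CY), we compute the dualizing bimodule of
$P\cotn K$ and show that it is invertible. No homological condition is imposed
on $H$. In particular, a smash product $A\#K$ is twisted CY, with an explicit
Nakayama automorphism, exactly when its Hochschild dimension is finite. This
condition can fail. It is automatic if $K=H$, if one factor is connected
graded, or if $H$ is cosemisimple and involutory. In the graded case no Hopf
algebra is needed: a graded twisted tensor product of a locally finite connected
graded algebra with an arbitrary algebra in degree zero is twisted CY if and
only if both factors are.
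\end{abstract}
\maketitle

\section*{Introduction}
Fix a field $\kk$. Algebras are nonzero $\kk$-algebras, and Hopf algebras have
bijective antipodes. Let $A\#_\sigma H$ be a crossed product, with invertible
cocycle $\sigma:H\ot H\to A$, and let $K$ be a left $H$-comodule algebra. The
formula
\[
(a\#k)(b\#l)=a(k_{-2}\cdot b)\sigma(k_{-1},l_{-1})\#k_0l_0
\]
defines an algebra $A\#_\sigma K$ on $A\ot K$. We write $A\#K$ when $\sigma$ is
trivial. More generally, every faithfully flat $H$-Galois extension
$A\subseteq P$ gives an algebra $P\cotn K$, which is $A\#_\sigma K$ for
$P=A\#_\sigma H$. If $P$ is viewed as a principal bundle over $A$, then
$P\cotn K$ is the associated bundle with fibre $K$.

The twisted Calabi--Yau (CY) property of these algebras is well understood for
$K=H$, where $P\cotn K=P$. Yu, Van Oystaeyen and Zhang
\cite[Theorem 0.1]{YVZ} proved that $A\#_\sigma H$ is twisted CY if $H$ is
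twisted CY, $\sigma$ takes scalar values, and $A$ is an $N$-Koszul twisted CY
algebra with a graded action. They also found the Nakayama automorphism. Le Meur
\cite[Theorems 3 and 4]{LM} treated smash products $A\#H$ without any grading,
extending \cite{RRZ}, and obtained a converse for Van den Bergh duality. The
most general result we know is due to Zhu \cite{Zh}: $P$ is twisted CY whenever
$A$ and $H$ are. Zhu computes the Nakayama automorphism when $P$ is cleft.

In these theorems $H$ is both the symmetry and the second factor. We separate
the two roles, and show that the duality hypothesis is needed only on the second
factor. We call an algebra $R$ \emph{bimodule Gorenstein} if it satisfies the
definition of Van den Bergh duality, except that its resolution by finitely
generated projective bimodules may be infinite. Its dualizing bimodule is
denoted by $U_R$ (Definition \ref{def}). Our main result combines Theorems
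\ref{duality}, \ref{smooth} and \ref{nak}.

\begin{thm}\label{A}
Let $H$ be any Hopf algebra, $A\subseteq P$ a faithfully flat $H$-Galois
extension, $K$ a left $H$-comodule algebra, and $B=P\cotn K$. Assume that $A$
and $K$ are homologically smooth.
\begin{enumerate}
\item[(i)] $B$ is bimodule Gorenstein if and only if $A$ and $K$ have Van den
Bergh duality. Its dimension is then the sum of theirs.
\item[(ii)] $B$ is homologically smooth in each of the following cases:
\begin{enumerate}
\item[(a)] $K=H$;
\item[(b)] $H$ satisfies condition {\rm(YD)} of Section \ref{syd}; for
example, $H$ is a group algebra, or is cosemisimple and involutory;
\item[(c)] $K$ is connected graded and the coaction preserves degrees;
\item[(d)] $P=A\#H$, where $A$ is connected graded and the action preserves
degrees.
\end{enumerate}
\item[(iii)] If $A$ and $K$ are twisted CY, then a Nakayama automorphism $\mu$
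of $A$ extends to an automorphism $\tmu$ of $P$ such that
$U_B\cong P^{\tmu}\cotn U_K$.
\end{enumerate}
\end{thm}

For $K=H$ this gives Zhu's theorem, and hence that of \cite{YVZ}, with a
Nakayama automorphism also for extensions that are not cleft
(Corollary \ref{old}). For smash products it takes the following form. The map
$\hdet:H\to A$ is the homological determinant defined in Section \ref{s2}.

\begin{thm}\label{B}
Let $A$ be a twisted CY $H$-module algebra and $K$ a twisted CY $H$-comodule
algebra, with Nakayama automorphisms $\mu$ and $\nu$. Then $A\#K$ is twisted CY
if and only if it has finite projective dimension as a bimodule. This holds in
cases {\rm(a)--(d)}. A Nakayama automorphism is
\[
\rho(a\#k)=\sum_i g_i\cdot\big(\mu(a)\hdet(k_{-1})\big)\#\,l_i\nu(k_0),
\]
where $u\mapsto\sum_i g_i\ot l_iu$ is the coaction on a basis element $u$ of
$U_K$ with $uk=\nu(k)u$.
\end{thm}

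One would like to drop the finiteness condition, but this is impossible. In
Example \ref{e1} the Hopf algebra $H$ is twisted CY, both $A$ and $K$ are
isomorphic to $\kk\times\kk$, and $A\#K$ has infinite global dimension. We do
not classify the Hopf algebras for which the condition is automatic.

In the graded setting of \cite{YVZ} there is a complete answer. It requires
neither a Hopf algebra nor any smoothness, Koszul or noetherian hypothesis (see
Theorem \ref{graded}).

\begin{thm}\label{Cthm}
Let $B$ be an $\mathbb N$-graded algebra, $K=B_0$, and $A\subseteq B$ a locally
finite connected graded subalgebra. Suppose that multiplication gives bijections
$A\ot K\to B$ and $K\ot A\to B$. Then $B$ is twisted CY if and only if $A$ and
$K$ are twisted CY.
\end{thm}

Several special cases have been studied. Twisted tensor products of two
connected graded algebras are treated in \cite{SZL}, Ore extensions in
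\cite{LWW}, and locally finite graded twisted CY algebras in \cite{RR}. The case
$A=\kk$ of (c) concerns cocycle twists of Artin--Schelter regular algebras
\cite{Da,CS,HNU}. Smoothness in case (a) is proved in \cite{LC,Zh}.

The proofs for $K=H$ use \c Stefan's spectral sequence and the coaction of $H$
on $P$. The algebra $P\cotn K$ has no such coaction in general. We instead regard
$P$ as a monoidal functor, following Ulbrich \cite{Ul}, and construct a dualizing
object of $K$ that does not depend on this functor. This works in any tensor
category (Theorem \ref{transfer}). The starting point, Lemma \ref{c}, is an
analogue of the twisted module structure on the Nakayama functor of a finite
module category \cite{FSS,SS}.

\section{Preliminaries}
We write left coactions as $v\mapsto v_{-1}\ot v_0$ and right coactions as
$p\mapsto p_0\ot p_1$. A module is $FP_\infty$ if it has a resolution by finitely
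generated projective modules. The bimodule $R^\mu$ is $R$ with the right action
twisted by $\mu$.

\subsection{Calabi--Yau algebras}
For a complex $X$ of $R$-$R'$-bimodules put
$X^!=\RHom_{R\ot R'^{op}}(X,R\ot R')$. Homomorphisms are taken for the outer
structure, and the inner structure makes $X^!$ a complex of $R'$-$R$-bimodules.
Put $U^i_R=H^i(R^!)=\Ext^i_{R^e}(R,R^e)$.

\begin{defn}\label{def}
An algebra $R$ is \emph{of type $FP_\infty$} if it is $FP_\infty$ over $R^e$, and
(\emph{homologically}) \emph{smooth} if it is perfect over $R^e$. It is
\emph{bimodule Gorenstein of dimension $d$} if it is of type $FP_\infty$,
$U_R^i=0$ for $i\ne d$, and $U_R:=U_R^d$ is invertible. It has \emph{Van den
Bergh duality} if it is smooth and bimodule Gorenstein. If moreover
$U_R\cong R^\mu$, then $R$ is \emph{twisted CY} with \emph{Nakayama automorphism}
$\mu$.
\end{defn}

If an invertible bimodule is free on one element $e$ as a left module, then
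$ea=\mu(a)e$ defines an automorphism $\mu$, and the bimodule is $R^\mu$.

\begin{lem}[cf.\ {\cite[Section 1.3]{Zh}}]\label{basic}
Let $R$ be smooth.
\begin{enumerate}
\item[(i)] If a complex $X$ of $R$-$R'$-bimodules is perfect over $R'$, then it
is perfect over $R\ot R'^{op}$ and
$X^!\cong\RHom_{R'^{op}}(X,R')\Lot_RR^!$. The same holds with the sides
exchanged.
\item[(ii)] If $U^i_R=0$ for $i\neq d$ and $U_R^d$ is finitely generated
projective on each side, then $R$ has Van den Bergh duality.
\end{enumerate}
\end{lem}
\begin{proof}
The complex $X=R\Lot_RX$ lies in the thick subcategory generated by $R\ot X$, so
it is perfect. With $X'=\RHom_{R'^{op}}(X,R')$, adjunction gives
$X^!\cong\RHom_{R^e}(R,R\ot X')\cong X'\Lot_RR^!$. For (ii), apply both versions
of (i) to $X=R^!$. Since $R^{!!}\cong R$, this gives a left and a right tensor
inverse of $U_R^d$.
\end{proof}

\subsection{Tensor categories and Galois extensions}
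Let $\C$ be a tensor category, that is, a locally finite $\kk$-linear abelian
rigid monoidal category with $\End(\one)=\kk$ \cite{EGNO}. Every object of its
ind-completion $\IC$ is a directed union of objects of $\C$. The duals of
$V\in\C$ have evaluations $V^\vee\ot V\to\one$ and $V\ot\ld V\to\one$, and
coevaluations $\one\to V\ot V^\vee$ and $\one\to\ld V\ot V$. The monoidal
autoequivalence $(-)\dd$ extends to $\IC$.

\begin{defn}
A \emph{realization} of $\C$ over an algebra $A$ is a $\kk$-linear, exact,
faithful, strong monoidal functor $F$ from $\IC$ to $A$-bimodules that preserves
direct limits.
\end{defn}

Monoidal functors preserve duals. Hence, for $V\in\C$, the bimodule $FV$ is
finitely generated projective on each side, with
$F(V^\vee)=\Hom_{A^{op}}(FV,A)$ and $F(\ld V)=\Hom_A(FV,A)$. Every $FX$ is
therefore flat on each side.

Now let $\IC$ be the category of left $H$-comodules. Then $X\dd$ is $X$ with the
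coaction $x\mapsto S^{-2}(x_{-1})\ot x_0$, and the forgetful functor is a
realization over $\kk$. Let $A=P^{coH}\subseteq P$ be a faithfully flat right
$H$-Galois extension; by \cite[Theorem I]{Sc}, faithful flatness holds on both
sides. Put
\[
FX=P\cotn X=\Big\{\sum p\ot x\ :\ \sum p_0\ot p_1\ot x=\sum p\ot x_{-1}\ot x_0\Big\}.
\]
By flatness, $P\ot_AFX=(P\ot_AP)\cotn X\cong(P\ot H)\cotn X$. Thus multiplication
in $P$ gives an isomorphism
\begin{equation}\label{triv}
P\ot_AFX\cong P\ot X.
\end{equation}
By \eqref{triv} and faithful flatness, $F$ is exact and faithful, and the
multiplication map $FX\ot_AFY\to F(X\ot Y)$ is bijective. So $F$ is a realization
over $A$. For a comodule algebra $K$, the algebra $FK$ is a subalgebra of the
ordinary tensor product $P\ot K$. If $P=A\#_\sigma H$, then
$a\ot x\mapsto(a\#x_{-1})\ot x_0$ identifies $A\ot X$ with $FX$, and
$A\#_\sigma K$ with $FK$.

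\subsection{Yetter--Drinfeld modules}\label{syd}
The \emph{cofree} left Yetter--Drinfeld module on a left $H$-module $W$ is
$H\ot W$, with coaction $\Delta\ot\id$ and action
$h(x\ot w)=h_1xS(h_3)\ot h_2w$. Its use for bounding cohomological dimensions
comes from Bichon \cite{Bi2}. We consider the following condition on $H$.
\begin{enumerate}
\item[(YD)] There is an exact sequence $0\to\kk\to I^0\to\dots\to I^r\to0$ of
Yetter--Drinfeld modules in which every $I^j$ is a direct summand of a cofree
one.
\end{enumerate}

\begin{eg}\label{ydeg}
Condition (YD) holds in the following cases.

(i) $H$ is cosemisimple and $S^2=\id$. The normalized integral $H\to\kk$ is then
a trace, so it is invariant under the adjoint action. It splits the inclusion of
$\kk$ in the cofree module $H$, and we can take $r=0$.

(ii) $H=U(\mathfrak g)\#\kk G$ in characteristic zero, with
$\dim\mathfrak g<\infty$ and $G$ any group acting on $\mathfrak g$.
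Symmetrization identifies $U(\mathfrak g)$ with the symmetric algebra as an
$H$-module coalgebra. Take the polynomial de Rham complex, whose terms
$U(\mathfrak g)\ot\Lambda^j\mathfrak g$ are summands of
$H\ot\Lambda^j\mathfrak g$.

(iii) $\kk$ has finite injective dimension as a Yetter--Drinfeld module. Indeed,
the coaction embeds every Yetter--Drinfeld module in a cofree one. An example is
$\mathcal O_q(SL_2)$ over $\mathbb C$, with $q$ not a root of unity. Tensoring the
free resolution of $\kk$ in \cite{Bi1} with any Yetter--Drinfeld module gives a
projective resolution of length $3$.
\end{eg}

\subsection{Graded algebras}
We use the following form of Nakayama's lemma. Subscripts denote internal
degrees.

\begin{lem}\label{NL}
Let $R$ be $\mathbb N$-graded, and let $X$ be a bounded above complex of graded
$R$-modules with $X_j$ acyclic for $j\ll0$. Put $\bar X=R_0\Lot_RX$.
\begin{enumerate}
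\item[(i)] If $\bar X$ lies in a single internal degree, then
$X\cong R\Lot_{R_0}\bar X$.
\item[(ii)] $X$ is perfect over $R$ if and only if $\bar X$ is perfect over
$R_0$.
\end{enumerate}
In particular, $R$ is smooth if and only if $R_0\Lot_RR_0$ is perfect over
$R_0^e$.
\end{lem}
\begin{proof}
Suppose $X\not\cong0$, and let $j$ be least with $X_j$ not acyclic. Then $X$ has
a free resolution in internal degrees $\ge j$, so $\bar X_j\cong X_j$. In
particular $\bar X\not\cong0$. The cone $X'$ of $R\Lot_{R_0}X_j\to X$ satisfies
$\bar X'\cong\bigoplus_{i>j}\bar X_i$. This proves (i). Induction on the number of
nonzero $\bar X_i$ proves the nontrivial implication in (ii). For the last
statement apply (ii) over $R^e$.
\end{proof}

\section{The CY property of associated bundles}\label{s2}
Let $\C$ be a tensor category that has a realization over some bimodule
Gorenstein algebra. This is automatic for comodules over a Hopf algebra. Fix an
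algebra $K$ in $\IC$. Let $F$ be a realization over an algebra $A$ of type
$FP_\infty$, and put $B=FK$.

For an $A$-bimodule $Q$ let $Q^\circ=\Hom_{A^e}(Q,A\ot A)$. We write
$\phi(m)=\phi(m)'\ot\phi(m)''$, so that $(a\phi b)(m)=\phi(m)'b\ot a\phi(m)''$.
For $Y,Z\in\C$ there is a natural bimodule map
\begin{gather*}
\kappa:F(Z^\vee)\ot_AQ^\circ\ot_AF(\ld Y)\longrightarrow(FY\ot_AQ\ot_AFZ)^\circ,\\
\kappa(\zeta\ot\phi\ot\eta)(y\ot m\ot z)=\eta\big(y\phi(m)'\big)\ot\zeta\big(\phi(m)''z\big).
\end{gather*}
It is bijective for $Q=A\ot A$, hence for every finitely generated projective $Q$.
The formula shows that $\kappa$ is associative: applying it for $(Y,Z)$ and then
for $(Y',Z')$ is the same as applying it for $(Y'\ot Y,Z\ot Z')$.

The functor $FY\ot_A-\ot_AFZ$ is exact and preserves finitely generated
projective bimodules. So $FV$ is $FP_\infty$ over $A^e$ for every $V\in\C$. Put
$D^q(V)=\Ext^q_{A^e}(FV,A^e)$. By flatness, $\kappa$ induces natural associative
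isomorphisms
\begin{equation}\label{kappa}
\kappa:F(Z^\vee)\ot_AD^q(V)\ot_AF(\ld Y)\xrightarrow{\ \sim\ }D^q(Y\ot V\ot Z).
\end{equation}
In particular we may identify $D^q(V)=D^q(\one\ot V)$ with $F(V^\vee)\ot_AU^q_A$.

\begin{lem}\label{c}
There are bimodule isomorphisms
\[
c_X:U_A^q\ot_AFX\longrightarrow F(X\dd)\ot_AU_A^q,
\]
natural in $X\in\IC$, with $c_\one=\id$ and $c_{X\ot Y}=(1\ot c_Y)(c_X\ot1)$.
Under the above identification, \eqref{kappa} becomes $1\ot c_{\ld Y}$.
\end{lem}
\begin{proof}
For $V\in\C$ we have $V=\ld{(V^\vee)}$. Define $c_V$ by
\[
U^q_A\ot_AFV\xrightarrow{\ \kappa\ }D^q(V^\vee\ot\one)=D^q(\one\ot V^\vee)
\xleftarrow{\ \kappa\ }F(V\dd)\ot_AU_A^q,
\]
and extend to $\IC$ by direct limits. For $V,W\in\C$, the map $\kappa$ identifies
each of
\[
U^q_A\ot_AFV\ot_AFW,\quad F(V\dd)\ot_AU^q_A\ot_AFW,\quad F(V\dd\ot W\dd)\ot_AU^q_A
\]
with $D^q(W^\vee\ot V^\vee)$. By associativity, the resulting maps between
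consecutive terms are $c_V\ot1$ and $1\ot c_W$. Their composite is $c_{V\ot W}$.
For the last assertion, use associativity to apply $\kappa$ first for $(Y,\one)$
and then for $(\one,V\ot Z)$.
\end{proof}

Let $E$ be a $K$-$K\dd$-bimodule in $\IC$. By Lemma \ref{c},
\[
G^q(E)=FE\ot_AU_A^q
\]
is a $B$-bimodule. Its right action is $c_K$ followed by the action of $F(K\dd)$
on $FE$. The functor $G^q$ is exact, because $F$ is exact and takes flat values.

A $K$-bimodule in $\IC$ is called \emph{finite free} if it has the form
$K\ot V\ot K$ with $V\in\C$.

\begin{lem}\label{fp}
$B$ is of type $FP_\infty$ if and only if $K$ has a resolution, possibly of
infinite length, by finite free bimodules.
\end{lem}
\begin{proof}
Since $B^e$ is flat over $A^e$, the bimodule
$F(K\ot V\ot K)=B\ot_AFV\ot_AB$ is $FP_\infty$. This proves sufficiency.
Conversely, let $M$ be a $K$-bimodule such that $FM$ is $FP_\infty$. Choose
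$V\subseteq M$ in $\C$ such that $FV$ generates $FM$. Then $K\ot V\ot K\to M$ is
an epimorphism, as $F$ is exact and faithful. The image of its kernel under $F$
is again $FP_\infty$. Start with $M=K$ and iterate.
\end{proof}

\begin{prop}\label{ss}
Let $M_\bullet\to K$ be a resolution by finite free bimodules. There are
$K$-$K\dd$-bimodules $E^p$ in $\IC$, independent of $A$ and $F$, and a first
quadrant spectral sequence of $B$-bimodules
\[
E_2^{pq}=F(E^p)\ot_AU^q_A\ \Longrightarrow\ U_B^{p+q}.
\]
\end{prop}
\begin{proof}
For $M=K\ot V\ot K$ put $M^\dagger=K\ot V^\vee\ot K\dd$. Let $Q\to FV$ be a
resolution by finitely generated projective $A$-bimodules. Then $B\ot_AQ\ot_AB$
is a projective resolution of $FM$. Its $B^e$-dual is $B\ot_AQ^\circ\ot_AB$,
where $b\ot\phi\ot b'$ corresponds to $m\mapsto\phi(m)'b'\ot b\phi(m)''$. Taking
cohomology and applying $c_K$, we obtain $B$-bimodule isomorphisms
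\begin{equation}\label{free}
\Ext^q_{B^e}(FM,B^e)\cong B\ot_AD^q(V)\ot_AB\cong G^q(M^\dagger).
\end{equation}

Let $f:M\to N=K\ot W\ot K$ be a morphism of finite free bimodules. It is induced
by some $f_0:V\to Y\ot W\ot Z$, with $Y,Z\subseteq K$ in $\C$. Let
$f^\dagger:N^\dagger\to M^\dagger$ be induced by
\[
W^\vee\longrightarrow Z\ot Z^\vee\ot W^\vee\ot Y^\vee\ot Y\dd
\xrightarrow{1\ot f_0^\vee\ot1}Z\ot V^\vee\ot Y\dd.
\]
The first arrow inserts the coevaluation $\one\to Z\ot Z^\vee$ and the double
dual of the coevaluation $\one\to\ld Y\ot Y$. We claim that \eqref{free}
identifies $\Ext^q_{B^e}(Ff,B^e)$ with $G^q(f^\dagger)$.

Let $T\to FW$ be a resolution of the same kind as $Q$, and lift $Ff_0$ to a chain
map $\tilde f:Q\to FY\ot_AT\ot_AFZ$. This induces a lift of $Ff$. If
$\tilde f(m)=\sum y\ot t\ot z$, the dual of that lift sends $\phi\in T^\circ$ to
\[
m\longmapsto\sum y\phi(t)'\ot\phi(t)''z\in B\ot B.
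\]
Choose dual bases, so that $y=\sum_i\eta_i(y)y_i$ on $FY$ and
$z=\sum_jz_j\zeta_j(z)$ on $FZ$. The displayed map then corresponds to
\[
\sum_{i,j}z_j\ot\big(\kappa(\zeta_j\ot\phi\ot\eta_i)\circ\tilde f\,\big)\ot y_i
\ \in\ B\ot_AQ^\circ\ot_AB.
\]
The elements $\sum z_j\ot\zeta_j$ and $\sum\eta_i\ot y_i$ are the images under $F$
of the coevaluations. By Lemma \ref{c}, the map induced on
$D^q(W)=F(W^\vee)\ot_AU^q_A$ is therefore the following. Insert these elements to
reach
\[
F(Z\ot Z^\vee\ot W^\vee)\ot_AU_A^q\ot_AF(\ld Y\ot Y),
\]
and then apply $c_{\ld Y}$, $F(f_0^\vee)$ and $c_Y$ in turn. The last two maps act
on different factors, so they commute. The maps $c_{\ld Y}$ and $c_Y$ compose to
$c_{\ld Y\ot Y}$, which by naturality turns the coevaluation into its double dual.
This proves the claim.

For a realization over a bimodule Gorenstein algebra of dimension $d$, the
functor $G^d$ is faithful. The claim for that realization shows that
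$M_\bullet^\dagger$ is a complex. Put $E^p=H^p(M^\dagger_\bullet)$. For arbitrary
$F$, the resolution $FM_\bullet\to B$ gives a spectral sequence with
$E_1^{pq}=\Ext^q_{B^e}(FM_p,B^e)$ converging to $U_B^{p+q}$. By the claim and the
exactness of $G^q$, its second page is $G^q(E^p)$.
\end{proof}

\begin{lem}\label{inv}
Let $L$ be another algebra in $\IC$ and $E$ a $K$-$L$-bimodule. If $FE$ is an
invertible $FK$-$FL$-bimodule for one realization $F$, then this holds for every
realization.
\end{lem}
\begin{proof}
The left $FK$-module $FE$ is finitely presented. As in Lemma \ref{fp}, there is
an exact sequence $K\ot V_1\to K\ot V_0\to E\to0$ with $V_i\in\C$. For a left
$K$-module $X$, define $[E,X]\in\IC$ by $\Hom(W,[E,X])=\Hom_K(E\ot W,X)$. We have
$[K\ot V,X]=\ld V\ot X$. By left exactness, the canonical map
$F[E,X]\to\Hom_{FK}(FE,FX)$ is therefore bijective.

Consider the $L$-$K$-bimodule $E'=[E,K]$ and the canonical bimodule morphisms
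\[
E\ot_LE'\to K,\qquad E'\ot_KE\to[E,E]\leftarrow L.
\]
Their images under $F$ are isomorphisms, so they are isomorphisms. Thus $E'$ is
inverse to $E$. Every realization preserves relative tensor products, and the
lemma follows.
\end{proof}

\begin{thm}\label{transfer}
Let $F$ and $F'$ be realizations of $\C$ over bimodule Gorenstein algebras $A$
and $A'$ of dimensions $d$ and $d'$. If $F'K$ is bimodule Gorenstein of dimension
$d'+n$, then $B=FK$ is bimodule Gorenstein of dimension $d+n$, and
$U_B\cong F(E^n)\ot_AU_A$.
\end{thm}
\begin{proof}
Lemma \ref{fp}, applied to $F'$ and then to $F$, provides $M_\bullet$ and shows
that $B$ is of type $FP_\infty$. The spectral sequence has one row, so
$U_B^{d+p}\cong F(E^p)\ot_AU_A$. This vanishes if and only if $E^p=0$.

Put $L=F(K\dd)$ and $J=L\ot_AU_A\cong U_A\ot_AB$. As $U_A$ is invertible, $J$ is a
progenerator over $B$, and the left action gives
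\[
L\cong\Hom_{A^{op}}(U_A,L\ot_AU_A)\cong\End_{B^{op}}(J).
\]
So $J$ is an invertible $L$-$B$-bimodule. Since $U_B^{d+p}\cong F(E^p)\ot_LJ$, this
bimodule is invertible if and only if $F(E^p)$ is.

The same statements hold for $F'$. Hence $E^p=0$ for $p\ne n$, and $F'(E^n)$ is
invertible. Now apply Lemma \ref{inv}.
\end{proof}

For the rest of this section, $A\subseteq P$ is a faithfully flat $H$-Galois
extension, $F=P\cotn-$, and $K$ is a left $H$-comodule algebra of type
$FP_\infty$. Lemma \ref{fp} for the forgetful functor gives a resolution
$M_\bullet$, which we fix. In particular $B=P\cotn K$ is of type $FP_\infty$.
Proposition \ref{ss} for the forgetful functor gives $E^p=U_K^p$. Thus $U_K^p$ is a
left $H$-comodule, and the coaction sends $kul$ to
\begin{equation}\label{coact}
k_{-1}u_{-1}S^{-2}(l_{-1})\ot k_0u_0l_0\qquad(k,l\in K,\ u\in U_K^p).
\end{equation}

\begin{thm}\label{duality}
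If $A$ and $K$ are bimodule Gorenstein of dimensions $d$ and $n$, then $B$ is
bimodule Gorenstein of dimension $d+n$, and $U_B\cong(P\cotn U_K)\ot_AU_A$.
Conversely, if $A$ and $K$ are smooth and $B$ is bimodule Gorenstein, then $A$ and
$K$ have Van den Bergh duality.
\end{thm}
\begin{proof}
The first statement is Theorem \ref{transfer} with $F'$ the forgetful functor.

For the converse put $C=P\ot K$. By \eqref{triv}, $C\cong P\ot_AB$ and
\begin{equation}\label{kun}
C\ot_BE_2^{pq}\cong P\ot_AE_2^{pq}\cong(P\ot_AU_A^q)\ot U_K^p
\end{equation}
as left $C$-modules. So $E_2^{pq}\ne0$ exactly when $U_K^p\neq0$ and $U_A^q\ne0$.
By smoothness, the sets of such $p$ and of such $q$ are finite and nonempty. The
term with both indices minimal survives to $E_\infty$, and so does the term with
both indices maximal. These terms must have the same total degree. Hence only one
pair $(p,q)=(n,d)$ occurs, and $U_B=E_2^{nd}$.

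For this pair, \eqref{kun} is a finitely generated projective $P\ot K$-module. It
follows that $P\ot_AU^d_A$ is finitely generated projective over $P$, and that
$U^n_K$ is so over $K$. Indeed, each factor is a summand of a restriction of
\eqref{kun}, and is generated by the components of a finite generating set.

Finite generation descends along a faithfully flat extension. Applying this to
successive syzygies shows that the left $A$-module $U_A^d$ is $FP_\infty$.
Therefore
\[
\Ext^i_A(U^d_A,A)\ot_AP\cong\Ext^i_P(P\ot_AU^d_A,P)=0\qquad(i>0),
\]
and so $\Ext^i_A(U_A^d,A)=0$ for $i>0$. As $A$ is smooth, $U_A^d$ has finite
projective dimension $m$, and then $\Ext^m_A(U_A^d,A)\neq0$. Thus $m=0$.

The same argument for $H^{op}$, $P^{op}$ and $K^{op}$ treats the right module
structures. Lemma \ref{basic}(ii) completes the proof.
\end{proof}

\begin{thm}\label{smooth}
If $A$ and $K$ are smooth, then $B$ is smooth in each of the cases {\rm(a)--(d)} of
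Theorem \ref{A}.
\end{thm}
\begin{proof}
Let $\mathcal B$ be the category of $K$-bimodules in left $H$-comodules. Suppose
first that $\Ext_{\mathcal B}^{m+1}(K,-)=0$ for some $m\ge1$. The truncated complex
$M_{\le m}$ lies in a triangle $Z[m]\to M_{\le m}\to K\to Z[m+1]$ with
$Z\in\mathcal B$. The last map is zero, so $K$ is a summand of $M_{\le m}$ in the
derived category. Thus $B$ is a summand of $FM_{\le m}$. Each $FM_p$ is perfect
because $A$ is smooth, so $B$ is smooth. We verify this vanishing in cases (a) and
(b).

(a) By the fundamental theorem of Hopf modules, taking coinvariants is an
equivalence from $\mathcal B$ to right $H$-modules. The smooth algebra $H$ has
finite global dimension.

(b) The forgetful functor from $\mathcal B$ to $K$-bimodules has the exact right
adjoint $N\mapsto H\ot N$, with diagonal actions and coaction $\Delta\ot\id$. Hence
$\Ext^i_{\mathcal B}(K,H\ot N)=\Ext^i_{K^e}(K,N)$. This vanishes for $i>n$, where
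$n$ is the projective dimension of $K$ over $K^e$.

Let $N\in\mathcal B$ and let $I$ be a Yetter--Drinfeld module. The tensor product
comodule $I\ot N$ is an object of $\mathcal B$ under
$k(y\ot z)l=k_{-1}y\ot k_0zl$. If $I=H\ot W$ is cofree, then
$x\ot w\ot z\mapsto xz_{-1}\ot w\ot z_0$ is an isomorphism
$I\ot N\cong H\ot(W\ot N)$ in $\mathcal B$, where $k(w\ot z)l=k_{-1}w\ot k_0zl$.
Tensoring the sequence in (YD) with $N$ now gives $\Ext^i_{\mathcal B}(K,N)=0$ for
$i>n+r$.

(c) Here $B$ is graded and $B_0=A$. The functor $F$ takes the bar resolution of the
right $K$-module $\kk$ to a resolution of $A$ by $A$-$B$-bimodules that are flat over
$B$. So $A\Lot_BA$ has homology $F(\Tor^K_*(\kk,\kk))$. As $K$ is smooth,
$\Tor_*^K(\kk,\kk)$ is finite dimensional. Hence $A\Lot_BA$ is perfect over $A^e$, and
Lemma \ref{NL} applies.

(d) The algebra $A$ is locally finite, since $\Tor_1^A(\kk,\kk)$ is finite dimensional.
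The multiplication map $K\ot A\to A\#K$ has inverse
$a\#k\mapsto k_0\ot S^{-1}(k_{-1})\cdot a$. So this is a case of
Theorem \ref{graded}(i), whose proof does not use the present section.
\end{proof}

We turn to Nakayama automorphisms. Let $A$ be twisted CY, and fix a basis element
$e$ of $U_A$ with $ea=\mu(a)e$. Define linear bijections $\theta_X:FX\to F(X\dd)$ by
\[
c_X(e\ot x)=\theta_X(x)\ot e.
\]
By Lemma \ref{c} they are natural and multiplicative, and $\theta_\kk=\mu$. The map
$\id\ot\varepsilon$ identifies the algebra $FH$ with $P$. It also identifies $F(H\dd)$
with $P$, because $S^{-2}:H\dd\to H$ is an isomorphism of comodule algebras. So
$\theta_H$ defines an automorphism $\tmu$ of $P$ extending $\mu$.

The coaction $X\to H\ot X$ is a comodule map into a direct sum of copies of $H$.
Naturality for this map gives
\begin{equation}\label{theta}
\theta_X=\tmu\ot\id\quad\text{on }P\cotn X.
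\end{equation}
In particular $\tmu(p_0)\ot p_1\in P\cotn H\dd$, which yields
$\tmu(p)_0\ot\tmu(p)_1=\tmu(p_0)\ot S^{-2}(p_1)$. When $P=A\#_\sigma H$, we define the
\emph{homological determinant} by $\hdet(h)=(\id\ot\varepsilon)\tmu(1\#h)$. Then
\begin{equation}\label{hdet}
\tmu(a\#h)=\mu(a)\hdet(h_1)\#S^{-2}(h_2).
\end{equation}

\begin{rem}
For $P=A\#H$ this map can be computed as follows. Let $Q$ be the bar resolution of
$A$. As in \cite[Lemma 2.3]{YVZ}, $H$ acts on $Q^\circ$, hence on $U_A$, by
\[
(h\rightharpoonup\phi)(m)=h_3\cdot\phi(S^{-1}h_2\cdot m)'\ot S^{-2}h_1\cdot\phi(S^{-1}h_2\cdot m)''.
\]
Write $\bar v=1\ot v\in A\ot V=FV$. The resolutions $Q\ot_AFV$ and $FV\ot_AQ$ are
isomorphic by $m\ot\bar v\mapsto\bar v_0\ot S^{-1}v_{-1}\cdot m$. Substituting this in
the definition of $c$ gives
$c_X(e\ot\bar x)=\bar x_0\ot(S^{-1}x_{-1}\rightharpoonup e)$. If $A$ is connected
graded and the action preserves degrees, it follows that
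$S^{-1}h\rightharpoonup e=\hdet(h)e$. So we recover the homological determinant used
in \cite{YVZ}. Versions with values in $A$ were introduced in \cite{LM,Zh}, with other
normalizations.
\end{rem}

\begin{thm}\label{nak}
Let $A$ and $K$ be twisted CY, and let $u$ be a basis element of $U_K$ with
$uk=\nu(k)u$.
\begin{enumerate}
\item[(i)] $U_B$ is isomorphic to the $B$-subbimodule $P^{\tmu}\cotn U_K$ of
$P^{\tmu}\ot U_K$.
\item[(ii)] Suppose that $u_{-1}\ot u_0=g\ot u$, and that $P$ has a unit $\gamma$ with
$\gamma_0\ot\gamma_1=\gamma\ot g$. Then $U_B\cong B^\rho$, where
$\rho(\sum p\ot k)=\sum\gamma\tmu(p)\gamma^{-1}\ot\nu(k)$.
\item[(iii)] If $P=A\#H$, then $U_B\cong B^\rho$ with $\rho$ as in Theorem \ref{B}.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{duality}, $x\mapsto x\ot e$ identifies $F(U_K)$ with $U_B$. The right
action becomes $x\cdot b=x\theta_K(b)$, so (i) follows from \eqref{theta}.

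(ii) By \eqref{coact}, the bijection $p\ot k\mapsto p\gamma\ot ku$ from $P\ot K$ to
$P\ot U_K$ maps $B$ onto $F(U_K)$. So $\gamma\ot u$ is a left basis of $U_B$. By (i) it
satisfies $(\gamma\ot u)\cdot b=\rho(b)(\gamma\ot u)$.

(iii) Identify $F(U_K)$ with $A\ot U_K$. Since $(a\#k)(1\ot u)=a\ot ku$, the element
$1\ot u$ is a left basis. By \eqref{theta} and \eqref{hdet} we have
$\theta_K(a\#k)=\mu(a)\hdet(k_{-1})\ot k_0$. Therefore
\[
(1\ot u)\cdot(a\#k)=u_{-1}\cdot\big(\mu(a)\hdet(k_{-1})\big)\ot u_0k_0=\rho(a\#k)(1\ot u).
\]
In (ii) and (iii), $\rho$ is an automorphism of $B$ because $U_B$ is invertible.
\end{proof}

This proves Theorem \ref{A}. Theorem \ref{B} follows as well, since an algebra of type
$FP_\infty$ is smooth exactly when it has finite projective dimension as a bimodule.

\begin{cor}\label{old}
Let $A$ be twisted CY.
\begin{enumerate}
\item[(i)] If $H$ is twisted CY with $\int_H^l=\kk_\xi$, then $P$ is twisted CY with
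Nakayama automorphism $p\mapsto\tmu(p_0)\xi(p_1)$. For $P=A\#_\sigma H$ this is
\[
a\#h\longmapsto\mu(a)\hdet(h_1)\#S^{-2}(h_2)\xi(h_3).
\]
\item[(ii)] If $K$ is a connected graded twisted CY algebra and the coaction preserves
degrees, then $A\#_\sigma K$ is twisted CY for every crossed product $A\#_\sigma H$.
\end{enumerate}
\end{cor}
\begin{proof}
Smoothness holds by Theorem \ref{smooth}, and we apply Theorem \ref{nak}(ii).

(i) By \eqref{coact}, $U_H$ is a left Hopf module of rank one. It therefore has a
coinvariant basis element, and we take $\gamma=1$. We have $\varepsilon\nu=\xi$ by
\cite[Lemma 2.15]{YVZ}. The formula follows on identifying $P\cotn H$ with $P$ by
$\id\ot\varepsilon$.

(ii) Choose $M_\bullet$ graded. Then the lowest component of $U_K$ is a one-dimensional
subcomodule $\kk u$, with some group-like coefficient $g$. Take $\gamma=1\#g$.
\end{proof}

\section{Graded twisted tensor products}
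In this section $B$ is $\mathbb N$-graded, $K=B_0$, and $A\subseteq B$ is a locally finite
connected graded subalgebra. We assume that both multiplication maps $A\ot K\to B$ and
$K\ot A\to B$ are bijective. The first lemma uses a standard argument; compare
\cite[Section 3]{BZ}.

\begin{lem}\label{AS}
If $A$ is smooth and $\Ext^*_{A^{op}}(\kk,A)$ is finite dimensional, then both
$\Ext^*_{A^{op}}(\kk,A)$ and $\Ext^*_A(\kk,A)$ are one-dimensional.
\end{lem}
\begin{proof}
Put $N^q=\Ext^q_{A^{op}}(\kk,A)$. As $\kk$ is perfect, there is a spectral sequence with
$E_2^{p,-q}=\Ext^p_A(N^q,A)$ converging to $\kk$ in degree $0$. Let $a$ and $b$ be the
least and greatest $p$ with $\Ext_A^p(\kk,A)\neq0$. A nonzero $N^q$ has a finite
filtration by shifts of $\kk$. So $\Ext^p_A(N^q,A)$ vanishes for $p\notin[a,b]$ and is
nonzero for $p=a$ and $p=b$. The terms of least and greatest total degree survive. Hence
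$a=b$, and only one $N^q$ is nonzero. Counting dimensions gives
$\dim N^q\cdot\dim\Ext^a_A(\kk,A)=1$.
\end{proof}

\begin{thm}\label{graded}
\begin{enumerate}
\item[(i)] $B$ is smooth if and only if $A$ and $K$ are smooth.
\item[(ii)] $B$ has Van den Bergh duality if and only if $A$ is twisted CY and $K$ has Van
den Bergh duality. The dimensions then add.
\item[(iii)] $B$ is twisted CY if and only if $A$ and $K$ are twisted CY.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Put $T=K\Lot_BK$. Then $T_0=K$ as a bimodule. The algebra $B$ is free over $A$ and
$A_{>0}B=B_{>0}$, so $K\cong\kk\Lot_AB$ as a right $B$-module. Hence
$T\cong(\kk\Lot_A\kk)\ot K$ as a graded complex of right $K$-modules.

If $B$ is smooth, then $T$ is perfect over $K^e$. So its summand $K$ is perfect, and almost
all $T_j$ vanish. Since $A$ is locally finite, $\Tor_*^A(\kk,\kk)$ is then finite
dimensional, and $A$ is smooth by Lemma \ref{NL}. Conversely, let $A$ and $K$ be smooth.
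Then $T$ is perfect over $K$ on the right, hence over $K^e$ by Lemma \ref{basic}(i). So $B$
is smooth by Lemma \ref{NL}.

For (ii) and (iii) we may now assume that all three algebras are smooth. Then $K$ is a
perfect right $B$-module. Put $W=\RHom_{B^{op}}(K,B)$. The two versions of
Lemma \ref{basic}(i), applied to the $K$-$B$-bimodule $K$, give
\begin{equation}\label{key}
B^!\Lot_BK\cong W\Lot_KK^!
\end{equation}
as graded complexes of $B$-$K$-bimodules. Using $K\cong\kk\Lot_AB$ and $B\cong K\ot A$, we
also have
\begin{equation}\label{W}
W\cong K\ot\RHom_{A^{op}}(\kk,A)
\end{equation}
as graded complexes of left $K$-modules.

Call $A$ \emph{regular} if $\Ext_{A^{op}}^*(\kk,A)$ is one-dimensional, say in cohomological
degree $d$. This condition is left-right symmetric by Lemma \ref{AS}. It holds if $A$ is
twisted CY, by \eqref{key} with $K=\kk$.

Suppose that $A$ is regular. By \eqref{W}, $W=N[-d]$, where $N$ lies in one internal degree
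and is free of rank one as a left $K$-module. Since $\RHom_{B^{op}}(-,B)$ is a duality on
perfect complexes, the right action on $N$ identifies $K=\End_{B^{op}}(K)$ with
$\End_B(N)^{op}$. So $N\cong K^\delta$ for an automorphism $\delta$ of $K$, and
\begin{equation}\label{key2}
B^!\Lot_BK\cong K^\delta\ot_KK^![-d].
\end{equation}
This complex lies in a single internal degree.

If in addition $K$ has Van den Bergh duality of dimension $n$, then Lemma \ref{NL}(i) gives
$B^!\cong(K^\delta\ot_KU_K\ot_KB)[-d-n]$ as complexes of right $B$-modules. So $U_B^i=0$ for
$i\neq d+n$, and $U_B^{d+n}$ is finitely generated projective on the right. It is free of
rank one if $K$ is twisted CY. By symmetry the same holds on the left, and
Lemma \ref{basic}(ii) proves sufficiency in (ii) and (iii). The case $K=\kk$ also shows that
a regular $A$ is twisted CY.

Conversely, suppose that $B$ has Van den Bergh duality. Then $U_B\ot_BK$ is finitely
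generated over $K$, so it lies in finitely many internal degrees. By \eqref{key},
$W_j\Lot_KK^!=0$ for almost all $j$. Fix such a $j$. By \eqref{W}, the complex $W_j$ is
perfect over $K$ on the left. So $X=\RHom_K(W_j,K)$ is perfect on the right, with dual $W_j$.
By Lemma \ref{basic}(i), $X$ is perfect over $K^e$ and $X^!\cong W_j\Lot_KK^!=0$. Hence $X=0$
and $W_j=0$. Thus $\Ext_{A^{op}}^*(\kk,A)$ is finite dimensional. By Lemma \ref{AS}, $A$ is
regular, and so it is twisted CY.

Now \eqref{key2} applies. It shows that $K^!$ has only one nonzero cohomology group, which is
isomorphic to $U_B\ot_BK$ as a right $K$-module. This module is finitely generated projective,
and it is free of rank one if $B$ is twisted CY. The same holds on the left, and
Lemma \ref{basic}(ii) finishes the proof.
\end{proof}

In particular, the sufficient condition of \cite[Theorem 0.1]{YVZ} can be replaced by a
necessary and sufficient one.

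\begin{cor}
Let $H$ be any Hopf algebra, $\sigma:H\ot H\to\kk$ a $2$-cocycle, and $A$ a locally finite
connected graded module algebra over the cocycle deformation $H^\sigma$. Then $A\#_\sigma H$ is
twisted CY if and only if $A$ and the cleft object ${}_\sigma H=\kk\#_\sigma H$ are twisted CY.
\end{cor}
\begin{proof}
The algebra $A\#_\sigma H$ is the smash product of $A$ with the left $H^\sigma$-comodule algebra
${}_\sigma H$. Both multiplication maps are bijective, as in the proof of
Theorem \ref{smooth}(d).
\end{proof}

\section{Examples}
We begin with two families in which neither factor has to be connected graded or a Hopf algebra.

\begin{eg}
Let $A$ and $K$ be twisted CY. Let a group $G$ act on $A$, and let $K$ be $G$-graded. Give $A\ot K$
the product determined by $ka=g(a)k$ for $k\in K_g$. By Theorem \ref{B} this algebra is twisted CY,
for every $G$ and in every characteristic.

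Next, let $H$ be coquasitriangular and satisfy (YD); an example is $\mathcal O_q(SL_2)$ as in
Example \ref{ydeg}. The coquasitriangular form turns comodule algebras into module algebras, and
braided tensor products into smash products. Hence the braided tensor product of any two twisted CY
$H$-comodule algebras is twisted CY.
\end{eg}

The next example shows that the finiteness condition in Theorem \ref{B} is needed, even when $H$ is
twisted CY.

\begin{eg}\label{e1}
Suppose $\operatorname{char}\kk\ne2$, and let
\[
H=\kk\langle g^{\pm1},x\rangle/(gx+xg,\ x^2+g^2-1),
\]
with $g$ group-like and $\Delta(x)=x\ot1+g\ot x$. This belongs to Liu's family \cite{Li}, which was
used to show that finite global dimension is not a monoidal invariant (see \cite{RZ}). It is a crossed
product of the CY algebra $\kk[x,(1-x^2)^{-1}]$ by the group of order $2$, so it is twisted CY.

Let $A=\kk[t]/(t^2-1)$, with $g\cdot t=-t$ and $x\cdot t=2$. Let $K=\kk[y]/(y^2-1)$, with coaction
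$y\mapsto x\ot1+g\ot y$. The defining relations show that $A$ is a module algebra and $K$ a comodule
algebra. Both are CY of dimension $0$. In $A\#K$ we have $yt=2-ty$. Putting $z=t-y$, we find
\[
A\#K=\kk\langle t,z\rangle/(t^2-1,\ z^2,\ tz+zt).
\]
This is Sweedler's four-dimensional algebra, which has infinite global dimension.
\end{eg}

In the presence of a cocycle, the invertible bimodule $U_B$ need not be free. So the hypothesis of
Theorem \ref{nak}(ii) cannot be omitted.

\begin{eg}
Let $\kk=A=\mathbb R$, $H=\mathbb RC_2$ and $P=\mathbb R\#_\sigma H=\mathbb C$. Grade the CY algebra
$K=\mathbb R[t^{\pm1},y]$ by the eigenspaces of the involution $s(t)=t^{-1}$, $s(y)=ty$. Then $B$ is the
fixed ring of the antilinear extension of $s$ to $\mathbb C[t^{\pm1},y]$. It is the coordinate ring of a
smooth surface, and $U_B$ is dual to its module of $2$-forms. If $U_B$ were free, there would be an
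invariant nowhere vanishing form $\lambda t^m\omega$, where $\lambda\in\mathbb C^\times$ and
$\omega=t^{-1}dt\wedge dy$. But $s\omega=-t\omega$, so invariance forces $m=1-m$. Thus $B$ has Van den
Bergh duality and is not twisted CY.
\end{eg}

Finally, a smooth twisted tensor product of CY algebras need not be twisted CY. In particular,
Theorem \ref{Cthm} fails if $K$ is only assumed to be a graded subalgebra of $B$.

\begin{eg}
Let $B=\kk\langle u,v\rangle/(uv)$, and put $x=u+v$ and $y=u+qv$ with $q\ne0,1$. The elements $v^au^{m-a}$
with $0\le a\le m$ form a basis of $B_m$. The coefficient of $v^au^{m-a}$ in $y^ix^{m-i}$ is
$q^{\min(a,i)}$, and its coefficient in $x^iy^{m-i}$ is $q^{a-\min(a,i)}$. Subtracting consecutive rows
shows that both matrices are invertible. So $\kk[x]\ot\kk[y]\to B$ and $\kk[y]\ot\kk[x]\to B$ are bijective.

The left module $\kk$ has a resolution $0\to B\to B^2\to B$, with maps $b\mapsto(0,bu)$ and
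$(b,b')\mapsto bu+b'v$. Hence $B$ is smooth by Lemma \ref{NL}. However, $\Ext^2_B(\kk,B)=B/uB$ is infinite
dimensional, so $B$ is not twisted CY.
\end{eg}

\begin{thebibliography}{99}
\bibitem{Bi1} J. Bichon, \emph{Hochschild homology of Hopf algebras and free Yetter--Drinfeld resolutions of the counit}, Compos. Math. 149 (2013), 658--678.
\bibitem{Bi2} J. Bichon, \emph{Gerstenhaber--Schack and Hochschild cohomologies of Hopf algebras}, arXiv:1411.1942.
\bibitem{BZ} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra 320 (2008), 1814--1850.
\bibitem{CS} A. Chirvasitu and S. P. Smith, \emph{Exotic elliptic algebras}, arXiv:1502.01744.
\bibitem{Da} A. Davies, \emph{Cocycle twists of algebras}, arXiv:1504.06299.
\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.
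\bibitem{FSS} J. Fuchs, G. Schaumann and C. Schweigert, \emph{Eilenberg--Watts calculus for finite categories and a bimodule Radford $S^4$ theorem}, arXiv:1612.04561.
\bibitem{HNU} H. Huang, V. C. Nguyen, C. Ure, K. B. Vashaw, P. Veerapen and X. Wang, \emph{Twisting Manin's universal quantum groups and comodule algebras}, arXiv:2209.11621.
\bibitem{LC} J. Le Clainche, \emph{Homological smoothness of Hopf--Galois extensions}, arXiv:2412.04365.
\bibitem{LM} P. Le Meur, \emph{Smash products of Calabi--Yau algebras by Hopf algebras}, J. Noncommut. Geom. 13 (2019), 887--961.
\bibitem{Li} G. Liu, \emph{On noetherian affine prime regular Hopf algebras of Gelfand--Kirillov dimension 1}, Proc. Amer. Math. Soc. 137 (2009), 777--785.
\bibitem{LWW} L.-Y. Liu, S.-Q. Wang and Q.-S. Wu, \emph{Twisted Calabi--Yau property of Ore extensions}, J. Noncommut. Geom. 8 (2014), 587--609.
\bibitem{RZ} W. Ren and R. Zhu, \emph{Gorenstein homological invariants and monoidal model categories of Hopf algebras}, arXiv:2601.20249.
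\bibitem{RR} M. Reyes and D. Rogalski, \emph{Graded twisted Calabi--Yau algebras are generalized Artin--Schelter regular}, arXiv:1807.10249.
\bibitem{RRZ} M. Reyes, D. Rogalski and J. J. Zhang, \emph{Skew Calabi--Yau algebras and homological identities}, Adv. Math. 264 (2014), 308--354.
\bibitem{Sc} H.-J. Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990), 167--195.
\bibitem{SZL} Y. Shen, G.-S. Zhou and D.-M. Lu, \emph{Nakayama automorphisms of twisted tensor products}, arXiv:1708.05317.
\bibitem{SS} T. Shibata and K. Shimizu, \emph{Modified traces and the Nakayama functor}, arXiv:2103.13702.
\bibitem{Ul} K.-H. Ulbrich, \emph{Galois extensions as functors of comodules}, Manuscripta Math. 59 (1987), 391--397.
\bibitem{YVZ} X. Yu, F. Van Oystaeyen and Y. Zhang, \emph{Cleft extensions of Koszul twisted Calabi--Yau algebras}, arXiv:1405.6040.
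\bibitem{Zh} R. Zhu, \emph{Skew Calabi--Yau property of faithfully flat Hopf Galois extensions}, arXiv:2501.02830.
\end{thebibliography}
\end{document}
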